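\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\newtheorem*{mainthm}{Theorem}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title[Non-amenable group actions on the Razak-Jacelon algebra]
{Absorption and classification for non-amenable group actions on the Razak-Jacelon algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be any countable group and $\W$ the Razak-Jacelon algebra. We consider actions $\alpha$ of $\Gamma$ on unital simple separable nuclear monotracial C$^*$-algebras which have equivariant property (SI) after UHF stabilization. We show that $\alpha\otimes\id_{\W}$ absorbs a strongly self-absorbing action $\gamma$ on a finite C$^*$-algebra exactly when the Koopman representation of $\gamma$ is weakly contained in the representation of $\Gamma$ on tracial central sequences. If $\alpha$ is itself strongly self-absorbing, it follows that $\alpha\otimes\id_{\W}$ is classified up to cocycle conjugacy by a weak equivalence class of unitary representations. Neither the group nor the action is assumed to be amenable. We construct model actions and list all the classes for $\mathrm{SL}_n(\mathbb{Z})$, $n\geq 3$.
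\end{abstract}
\maketitle

\section*{Introduction}

The work of Connes \cite{C2}, Jones \cite{Jo1} and Ocneanu \cite{Oc} classifies actions of countable amenable groups on the injective II$_1$ factor $\R$. For non-amenable groups, outer actions are no longer unique, either on $\R$ \cite{Jo2} or on finite C$^*$-algebras \cite{GL}.

On the C$^*$-algebraic side, amenability of the group has been weakened to amenability of the action. Gabe and Szab\'o \cite{GS} classified amenable outer actions on Kirchberg algebras. The recent preprint \cite{X} treats amenable strongly outer actions of groups with the Haagerup property on unital stably finite classifiable C$^*$-algebras. However, an action which fixes a state is amenable only if the group is. These theorems therefore do not apply to any action of a non-amenable group on a monotracial C$^*$-algebra.

Nawata isolated the analytic part of the stably finite problem by tensoring with the trivial action on the Razak-Jacelon algebra $\W$ (\cite{J}, \cite{Raz}). If $A$ is simple, separable, nuclear and monotracial, then $A\otimes\W\cong\W$ by \cite{CE} and \cite{EGLN}. So every action $\alpha$ on $A$ gives an action $\alpha\otimes\id_{\W}$ on $\W$, called a \textit{$\W$-type action}. Nawata proved that strongly outer actions of an amenable group all give the same $\W$-type action up to cocycle conjugacy \cite{Na2}. He classified the outer $\W$-type actions of finite abelian groups with trivial characteristic invariant \cite{Na3}, and the aperiodic automorphisms of $\W$ \cite{Na4}.

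In this paper we obtain absorption and classification theorems for $\W$-type actions of arbitrary countable groups. We write $\kappa_\alpha$ for the Koopman representation of $\alpha$ on $L^2(A,\tau_A)$, and $\kappa^\omega_\alpha$ for the representation on the central sequence algebra of $\pi_{\tau_A}(A)''\,\bar\otimes\,\R$. The universal UHF algebra is denoted by $\Q$.

\begin{mainthm}
(Theorem \ref{thm:main} and Corollary \ref{cor:main}) \ \\
Let $\alpha$ be an action of a countable group $\Gamma$ on a unital simple separable nuclear monotracial C$^*$-algebra, and suppose that $\alpha\otimes\id_{\Q}$ has equivariant property (SI). Let $\gamma$ be a strongly self-absorbing action of $\Gamma$ on a C$^*$-algebra with a tracial state. \ \\
(i) $\alpha\otimes\id_{\W}$ is cocycle conjugate to $\alpha\otimes\gamma\otimes\id_{\W}$ if and only if $\kappa_\gamma$ is weakly contained in $\kappa_\alpha^\omega$. \ \\
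(ii) Suppose also that $\alpha$ is strongly self-absorbing and that $\gamma\otimes\id_{\Q}$ has equivariant property (SI). Then $\alpha\otimes\id_{\W}$ and $\gamma\otimes\id_{\W}$ are cocycle conjugate if and only if $\kappa_\alpha$ and $\kappa_\gamma$ are weakly equivalent.
\end{mainthm}

We know of no earlier classification theorem for non-amenable actions on a stably finite simple nuclear C$^*$-algebra. When $\Gamma$ is amenable, property (SI) is automatic \cite{Sz2}, and the class of $\kappa^\omega_\alpha$ carries the same information as the subgroup $N(\tilde\alpha)$ used in \cite{Na3}. In general it carries much more. For $\mathrm{SL}_n(\mathbb{Z})$ with $n\geq3$, the classes in (ii) correspond bijectively to the closed normal subgroups of $\prod_p\mathrm{SL}_n(\mathbb{Z}_p)$, and each has a product type model. For a free group, the model built from the finite quotients absorbs every finite strongly self-absorbing action after tensoring with $\W$.

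The theorem does not classify all $\W$-type actions. In particular, weakly inner outer actions are allowed in (i) but do not occur in (ii). Also, property (SI) can fail for non-amenable groups \cite{GKV}, and Example \ref{exa:sharp} shows that it cannot be dropped from (i).

The proof follows the scheme of Matui and Sato \cite{MS}: we embed $\gamma$ into the tracial central sequence algebra and then lift the embedding by property (SI). The first step is von Neumann algebraic. It uses Connes' passage from an approximately inner flip to F\o lner projections \cite{C1}, whose equivariant form is the weak compactness of Ozawa and Popa \cite{OP}, and a random intertwiner in the spirit of Haagerup \cite{H}. For general facts on absorption in that setting, see \cite{SW}.

The main point is the second step, Proposition \ref{pro:lift}. For amenable groups one would use averaging over F\o lner sets and stable uniqueness. We instead use the half-flip to copy the boundary of an order zero lift into its interior, and then close up the boundary with a path of unitaries over $\W$. The property of $\W$ that makes this possible comes from Nawata's comparison theorem for central projections \cite{Na1}.

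\section{Preliminaries}

\subsection{Group actions}

Throughout, $\Gamma$ is a countable discrete group and $\omega$ is a free ultrafilter on $\mathbb{N}$. We write $\alpha\simeq\beta$ for cocycle conjugacy, and $B^\Gamma$ for the fixed point algebra of an action on $B$. Induced actions keep the name of the original action. Traces are denoted by $\tau$ when no confusion can arise.

For unitary representations, $\pi\prec\rho$ means weak containment and $\pi\sim\rho$ means weak equivalence. We use the following form of weak containment \cite[Appendix H]{Ke}. If $\pi\prec\rho$, then the coefficients $\langle\pi_g\xi_i,\xi_j\rangle$ of finitely many vectors can be approximated simultaneously, on any finite subset of $\Gamma$, by those of vectors in a finite multiple of $\rho$.

Let $\alpha$ be an action on a unital simple separable nuclear monotracial C$^*$-algebra $A$. Let $\tilde\alpha$ be its extension to $\pi_\tau(A)''$, and let $N(\tilde\alpha)$ be the set of $g$ for which $\tilde\alpha_g$ is inner. Put
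$$
M:=\pi_\tau(A\otimes\Q)''=\pi_\tau(A)''\,\bar\otimes\,\R,\qquad M_\omega:=M^\omega\cap M',
$$
where $M^\omega$ is the tracial ultrapower and $M$ carries the action $\tilde\alpha\otimes\id_{\R}$. Then $\kappa_\alpha$ and $\kappa^\omega_\alpha$ are the representations of $\Gamma$ on $L^2(A,\tau)$ and $L^2(M_\omega,\tau)$, respectively.

Let $\mathcal K_\alpha$ be the class of tracial von Neumann algebras with separable predual and a trace-preserving $\Gamma$-action which embed into $M_\omega$, preserving the unit, the trace and the action. The usual reindexation arguments \cite[Chapter 5]{Oc} apply to any countable group and give the following facts.
\begin{itemize}
\item[(K1)] The class $\mathcal K_\alpha$ contains $\R$ with the trivial action, and it is closed under tensor products.
\item[(K2)] An invariant subalgebra with separable predual of a tracial ultraproduct of members of $\mathcal K_\alpha$ belongs to $\mathcal K_\alpha$.
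\end{itemize}
In particular, $\kappa^\omega_\alpha\otimes\kappa^\omega_\alpha\prec\kappa^\omega_\alpha$.

\subsection{Central sequence C$^*$-algebras}

For a separable C$^*$-algebra $B$ with norm ultrapower $B_\omega$, let
$$
F(B):=(B_\omega\cap B')/\{x\in B_\omega \mid xB=Bx=0\}
$$
be Kirchberg's central sequence algebra \cite{Ki}. One obtains the same algebra from sequences in the multiplier algebra of $B$. We often use the $\varepsilon$-test \cite[Lemma A.1]{Ki}: a countable system of norm and trace conditions on elements of an ultrapower has an exact solution if each finite subsystem has uniformly bounded, arbitrarily accurate approximate solutions.

In this subsection put $F:=F(A\otimes\Q)$ and $J:=\{x\in F\mid\tau(x^*x)=0\}$. There is an equivariant isomorphism $F/J\cong M_\omega$ by \cite[Theorem 3.3]{KR}. If $C\subset F$ is a separable unital invariant subalgebra, reindexation gives a unital equivariant homomorphism from $C$ to $F\cap C'$.

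\begin{lem}\label{lem:sigma}
Let $C\subset F$ be a separable invariant C$^*$-subalgebra. There is a positive contraction $e\in J^\Gamma\cap C'$ such that $ec=c$ for all $c\in C\cap J$.
\end{lem}
\begin{proof}
An approximate unit $(e_k)$ of $C\cap J$ converges in $C^{**}$ to an invariant central projection. Thus $[e_k,c]$ and $\alpha_g(e_k)-e_k$ tend weakly to zero for $c\in C$ and $g\in\Gamma$. By the Hahn-Banach theorem, suitable convex combinations form an approximate unit for which these tend to zero in norm. Now apply the $\varepsilon$-test.
\end{proof}

\begin{Def}\label{def:SI}
(Cf. \cite{MS} and \cite{Sz2}.) The action $\alpha\otimes\id_{\Q}$ has \textit{equivariant property (SI)} if the following holds. For all positive contractions $a,b\in F^\Gamma$ with $\tau(a)=0$ and $\inf_k\tau(b^k)>0$, there is $s\in F^\Gamma$ with $s^*s=a$ and $bs=s$.
\end{Def}

By the main theorem of \cite{Sz2}, this always holds when $\Gamma$ is amenable.

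\begin{lem}\label{lem:SI}
Suppose that $\alpha\otimes\id_{\Q}$ has equivariant property (SI). Let $a\in J^\Gamma$ be a positive contraction, $Y\subset J$ a finite set and $m\in\mathbb{N}$. There are $s_1,\dots,s_m\in J^\Gamma$ such that $s_i^*s_j=\delta_{ij}a$ and $ys_j=0$ for all $y\in Y$.
\end{lem}
\begin{proof}
Suppose that $s_1,\dots,s_{j-1}$ have been chosen. By Lemma \ref{lem:sigma}, some positive contraction $e\in J^\Gamma$ acts as a two-sided unit on these elements and on $Y$. Property (SI) with $b=1-e$ gives $s_j\in F^\Gamma$ with $s_j^*s_j=a$ and $es_j=0$. Then $s_j\in J$, $ys_j=yes_j=0$, and $s_i^*s_j=s_i^*es_j=0$ for $i<j$.
\end{proof}

\subsection{Strongly self-absorbing actions}

We call an action $\gamma$ on a unital separable C$^*$-algebra $D$ \textit{strongly self-absorbing} if it has the following two properties.
\begin{itemize}
\item[(S1)] There are unitaries $u_n\in D\otimes D$ such that, for all $x\in D$ and $g\in\Gamma$,
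$$
\|u_n(x\otimes1)-(1\otimes x)u_n\|\to0,\qquad\|(\gamma_g\otimes\gamma_g)(u_n)-u_n\|\to0 .
$$
\item[(S2)] There is a unital equivariant homomorphism from $D$ to $F(D)$.
\end{itemize}
These are the semi-strongly self-absorbing actions of \cite[Theorem 4.6]{Sz1}. By (S1), $D$ is simple and nuclear and has at most one tracial state (\cite{ER}, \cite{TW}). We say that $\gamma$ is \textit{finite} if $D$ has a tracial state.

\begin{thm}\label{thm:szabo}
(Szab\'o \cite[Theorem 4.7]{Sz1}.) Let $\gamma$ be a strongly self-absorbing action on $D$, and let $\beta$ be an action on a separable C$^*$-algebra $B$. Then $\beta\simeq\beta\otimes\gamma$ if and only if there is a unital equivariant homomorphism from $D$ to $F(B)$.
\end{thm}

\begin{lem}\label{lem:folner}
Let $\gamma$ be a finite strongly self-absorbing action on $D$, and put $H=L^2(D,\tau)$. \ \\
(i) We have $\kappa_\gamma\sim\kappa^\omega_\gamma$. In particular, $\kappa_\gamma\otimes\kappa_\gamma\prec\kappa_\gamma$. \ \\
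(ii) There are non-zero finite rank projections $P_n$ on $H$ such that
$$
\|[P_n,y]\|_{\mathrm{HS}}/\|P_n\|_{\mathrm{HS}}\to0\qquad\text{for all } y\in C^*(D,\kappa_\gamma(\Gamma))\subset B(H).
$$
\end{lem}
\begin{proof}
(i) By (S2) and uniqueness of the trace, $\kappa_\gamma$ is a subrepresentation of $\kappa^\omega_\gamma$. Conversely, the coefficient of a central sequence is a pointwise limit of coefficients of a multiple of $\kappa_\gamma$.

(ii) Regard $u_n$ as a unit vector in $H\otimes H$, and let $\rho_n$ be its reduced density operator on the second factor. For a unitary $x\in D$, the vector $u_n$ is asymptotically fixed by $\xi\mapsto(1\otimes x)\xi(x^*\otimes1)$. This map is the tensor product of a unitary on the first factor with $x$ on the second. Hence $\|x\rho_nx^*-\rho_n\|_1\to0$. The same argument applies with $\kappa_\gamma(g)$ in place of $x$. The Powers-St\o rmer inequality and Connes' argument with spectral projections (\cite{C1}, \cite[Section 6.2]{BO}) now give the $P_n$.
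\end{proof}

\subsection{The Razak-Jacelon algebra}

The algebra $\W$ has stable rank one, $K_1(\W)=0$ and $\W\otimes\Q\cong\W$. Nawata proved that two projections in $F(\W)$ with the same non-zero trace are Murray-von Neumann equivalent. See \cite[Corollary 5.5]{Na1}, or \cite[Lemma 2.5]{Na3} with the trivial group. We need one consequence. Put $d:=\diag(0,1,\dots,1)\in M_{m+1}$.

\begin{lem}\label{lem:W}
For every finite set $\mathfrak F\subset\W$ and $\varepsilon>0$, there are $m\in\mathbb{N}$ and a unitary $U\in M_{m+1}\otimes\W^\sim$, homotopic to $1$, such that
$$
\|U(1\otimes w)U^*-d\otimes w\|<\varepsilon\qquad(w\in\mathfrak F).
$$
\end{lem}
\begin{proof}
We prove this for $\W_1:=\W\otimes\bigotimes_{k\geq2}M_k\cong\W$. We may assume that $\mathfrak F$ is self-adjoint and involves only finitely many of the factors $M_k$. Let $(h_k)$ be an approximate unit of $\W$, and let $d_k=\diag(0,1,\dots,1)$ in the factor $M_k$. The sequence $(h_k\otimes d_k)_k$ defines a projection of trace one in $F(\W_1)$, which is therefore equivalent to $1$.

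Consequently, for a suitable large $k=m+1$ there is a contraction $v\in\W_1$ with $v^*vw\approx w$ and $vwv^*\approx d_kw$ for $w\in\mathfrak F$, to any prescribed accuracy. Embed $\W_1$ in $M_k\otimes\W_1$ by moving the factor $M_k$ to the front. This sends $w$ to $1\otimes w$ and $d_kw$ to $d\otimes w$.

By stable rank one, $v$ is arbitrarily close to $U|v|$ for a unitary $U$ in the unitization of $M_k\otimes\W_1$. Then $U(1\otimes w)U^*\approx v(1\otimes w)v^*\approx d\otimes w$. The unitary group of this unitization is connected, because the stable rank is one and $K_1$ vanishes \cite{Ri}.
\end{proof}

\section{Absorption and classification}

In this section $\alpha$ is an action on a unital simple separable nuclear monotracial C$^*$-algebra $A$, and $\gamma$ is a finite strongly self-absorbing action on $D$. We keep the notation $M$, $F$ and $J$ of Section 1, and we put $H=L^2(D,\tau)$ and $\kappa=\kappa_\gamma$.

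Let $(\mathcal G,\sigma)$ be the Gaussian action associated with $\kappa\otimes1$ on $H\otimes\ell^2$, regarded as a real Hilbert space \cite[Appendix E]{Ke}. The commutative algebra $\mathcal G$ is generated by unitaries $Z(\xi)$, $\xi\in H\otimes\ell^2$, with
$$
Z(\xi+\eta)=Z(\xi)Z(\eta),\qquad\tau(Z(\xi))=e^{-\|\xi\|^2/2},\qquad\sigma_g(Z(\xi))=Z((\kappa_g\otimes1)\xi).
$$

\begin{lem}\label{lem:gauss}
If $\kappa\prec\kappa^\omega_\alpha$, then $(\mathcal G,\sigma)$ belongs to $\mathcal K_\alpha$.
\end{lem}
\begin{proof}
Fix vectors $\xi_1,\dots,\xi_r\in H\otimes\ell^2$ and a finite subset of $\Gamma$. Use weak containment and split elements of $M_\omega$ into real and imaginary parts. This gives self-adjoint $x_{jl}\in M_\omega$, $1\leq j\leq r$, $1\leq l\leq s$, such that
$$
\sum_l\tau(\alpha_g(x_{jl})x_{j'l})\approx\mathrm{Re}\,\langle(\kappa_g\otimes1)\xi_j,\xi_{j'}\rangle
$$
on that finite subset, to any prescribed accuracy. Let $N$ be the invariant von Neumann algebra generated by the $x_{jl}$. Let $\epsilon=(1,-1)\in\mathbb{C}^2$, where $\mathbb{C}^2$ has the uniform trace and the trivial action. For $L\in\mathbb{N}$ put
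$$
Z_j:=\Big(\bigotimes_{l=1}^s\exp(iL^{-1/2}x_{jl}\otimes\epsilon)\Big)^{\otimes L}\in(N\otimes\mathbb{C}^2)^{\bar\otimes sL}.
$$
This algebra belongs to $\mathcal K_\alpha$ by (K1). For self-adjoint $y_1,\dots,y_p\in N$, Taylor expansion and the trace property give
$$
\tau\Big(\prod_k\exp(iL^{-1/2}y_k\otimes\epsilon)\Big)=1-\frac1{2L}\Big\|\sum_ky_k\Big\|_2^2+O(L^{-3/2}).
$$
Hence, as $L\to\infty$,
$$
\tau\Big(\prod_k\alpha_{g_k}(Z_{j_k})^{\pm1}\Big)\longrightarrow\exp\Big(-\frac12\sum_l\Big\|\sum_k\pm\alpha_{g_k}(x_{j_kl})\Big\|_2^2\Big).
$$
The right hand side approximates $\tau(\prod_k\sigma_{g_k}(Z(\xi_{j_k}))^{\pm1})$. Letting the $\xi_j$ run through a dense sequence, we embed $(\mathcal G,\sigma)$ in an ultraproduct of members of $\mathcal K_\alpha$. Apply (K2).
\end{proof}

\begin{pro}\label{pro:tracial}
If $\kappa\prec\kappa^\omega_\alpha$, then there is a unital equivariant homomorphism from $D$ to $M_\omega$.
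\end{pro}
\begin{proof}
We may assume that $D\neq\mathbb{C}$, so that $D$ is infinite-dimensional by (S2). Take the projections $P_n$ of Lemma \ref{lem:folner}, of ranks $k_n$. The compressions by $P_n$ define a unital homomorphism $\varphi$ from $C^*(D,\kappa(\Gamma))$ to the tracial ultraproduct $\prod_\omega M_{k_n}$. Since $D$ is simple, $k_n\to\infty$ along $\omega$. Put
$$
\mathcal P:=\prod_\omega(M_{k_n}\otimes\mathcal G),
$$
with the action $\sigma$ induced by $\id\otimes\sigma$. We shall find a unitary $V\in\mathcal P$ with $\sigma_g(V)=\varphi(\kappa_g)^*V$.

There is an equivariant complex linear isometry $c$ from $H\otimes\ell^2$ to $L^2(\mathcal G)$ which sends orthonormal families to independent standard complex Gaussian variables. Choose an orthonormal basis $(\xi_i)$ of $P_nH$, and let $(\delta_j)$ be the standard basis of $\ell^2$. Consider the random matrix
$$
X_n:=k_n^{-1/2}\Big(\overline{c(\xi_i\otimes\delta_j)}\Big)_{i,j=1}^{k_n}.
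$$
Let $w_{n,g}$ be the matrix of $P_n\kappa_gP_n$. The $(i,j)$ entry of $\sigma_g(X_n)-w_{n,g}^*X_n$ is $k_n^{-1/2}\,\overline{c((1-P_n)\kappa_g\xi_i\otimes\delta_j)}$. In the normalized $2$-norm we therefore have
$$
\|\sigma_g(X_n)-w_{n,g}^*X_n\|_2^2=k_n^{-1}\|(1-P_n)\kappa_gP_n\|_{\mathrm{HS}}^2\to0 .
$$
The expectation of $X_nX_n^*$ is $1$. So this convergence persists if we replace $w_{n,g}$ by unitary matrices at $2$-norm distance tending to zero.

Let $f(X)=X(1+X^*X)^{-1/2}$. This map commutes with left multiplication by unitaries. It is also Lipschitz for the Hilbert-Schmidt norm, as one sees by applying $t\mapsto t(1+t^2)^{-1/2}$ to self-adjoint dilations. Thus $Y:=(f(X_n))_n\in\mathcal P$ satisfies $\sigma_g(Y)=\varphi(\kappa_g)^*Y$.

The limiting spectral distribution of $X_n^*X_n$ is the Marchenko-Pastur law with parameter one \cite{MP}, which has no atom at zero. Hence $Y$ is injective, and its polar part $V$ is a unitary. Since $|Y|$ is invariant, $\sigma_g(V)=\varphi(\kappa_g)^*V$.

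It follows that $x\mapsto V^*\varphi(x)V$ is a unital equivariant homomorphism from $D$ to $\mathcal P$. By Lemma \ref{lem:gauss}, (K1) and (K2), the von Neumann algebra generated by its range belongs to $\mathcal K_\alpha$.
\end{proof}

We turn to the lifting problem. Suppose that a unital equivariant homomorphism $D\to M_\omega=F/J$ is given. The Choi-Effros theorem lifts it to a unital completely positive map $L\colon D\to F$. Apply Lemma \ref{lem:sigma} to the invariant C$^*$-algebra generated by $L(D)$ to obtain $e\in J^\Gamma$, and put $h:=1-e$. Then $h$ commutes with $L(D)$, and
\begin{equation}\label{eq:defect}
\big(L(xy)-L(x)L(y)\big)h=0,\qquad\big(\alpha_g(L(x))-L(\gamma_g(x))\big)h=0
\end{equation}
for $x,y\in D$ and $g\in\Gamma$. Fix a continuous function $\chi\colon[0,1]\to[0,1]$ with $\chi(0)=0$ and $\chi=1$ on $[1/2,1]$.

The next lemma is a version of property (SI) relative to $L$.

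\begin{lem}\label{lem:relative}
Suppose that $\alpha\otimes\id_{\Q}$ has equivariant property (SI). For every $m\in\mathbb{N}$, there are $y_1,\dots,y_m\in F^\Gamma$ such that \ \\
(i) $y_i^*y_j=\delta_{ij}e$ and $ey_j=0$; \ \\
(ii) $y_jf(h)$ commutes with $L(D)$ whenever $f\in C[0,1]$ vanishes on $[0,1/2]$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:SI}, choose $s_1,\dots,s_{2m}\in J^\Gamma$ with $s_i^*s_j=\delta_{ij}e$ and $es_j=0$. Let $C$ be the invariant C$^*$-algebra generated by $L(D)$, $e$ and the $s_j$. Take a unital equivariant homomorphism $c\mapsto c'$ from $C$ to $F\cap C'$, and put $L'(x):=L(x)'$.

Let $E$ be the closure of $hh'F$, regarded as a right Hilbert $F$-module. It is invariant under $\Gamma$, and under left multiplication by $L(D)$, $L'(D)$ and $e$. It is also invariant under left multiplication by $s_j$, because $s_j=hs_j$ commutes with $h'$. By (\ref{eq:defect}) and nuclearity of $D$, the formula
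$$
\Pi(x\otimes y)\xi:=L(x)L'(y)\xi
$$
defines a unital representation of $D\otimes D$ on $E$. It satisfies
$$
\alpha_g(\Pi(z)\xi)=\Pi((\gamma_g\otimes\gamma_g)(z))\alpha_g(\xi),
$$
and it commutes with $e$. Moreover, $\Pi(1\otimes D)$ commutes with the $s_j$.

Put $r_0:=(h')^{1/2}$ and $r_1:=s_1'$. These are invariant elements of the closure of $h'F$. They commute with $C$, and $r_0^*r_0+r_1^*r_1=h'+e'=1$. The elements $\xi_k:=\chi(h)r_k$, $k=0,1$, are then invariant contractions in $E$ which commute with $L(D)$. For a unitary $u\in D\otimes D$ and $1\leq j\leq m$, define
$$
z_j:=\Pi(u^*)\big(s_j\Pi(u)\xi_0+s_{m+j}\Pi(u)\xi_1\big)\in E\subset F .
$$
Since $\Pi(u)$ is unitary and commutes with $e$, we have
\begin{equation}\label{eq:z}
z_i^*z_j=\delta_{ij}(\xi_0^*e\xi_0+\xi_1^*e\xi_1)=\delta_{ij}\,e\chi(h)^2,\qquad ez_j=0 .
\end{equation}

Let $x\in D$. As $\xi_kL(x)=\Pi(x\otimes1)\xi_k$, the element $z_jL(x)$ is obtained from the formula for $z_j$ by replacing $u$ with $u(x\otimes1)$ inside the bracket. The element $L(x)z_j$ is obtained by replacing the outer $u^*$ with $(x\otimes1)u^*$. Since $\Pi(1\otimes x)$ commutes with the $s_j$, it follows that
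$$
\|z_jL(x)-L(x)z_j\|\leq4\|u(x\otimes1)-(1\otimes x)u\| .
$$
We also have $\|\alpha_g(z_j)-z_j\|\leq4\|(\gamma_g\otimes\gamma_g)(u)-u\|$. By (S1) and the $\varepsilon$-test, there are therefore $z_1,\dots,z_m\in F^\Gamma$ which commute with $L(D)$ and satisfy (\ref{eq:z}). They belong to $J$.

Use Lemma \ref{lem:SI} again to find $t_1,\dots,t_m\in J^\Gamma$ with $t_i^*t_j=\delta_{ij}e$, $et_j=0$ and $z_i^*t_j=0$. Put
$$
y_j:=z_j+t_j(1-\chi(h)^2)^{1/2}.
$$
Then (i) holds. If $f$ vanishes on $[0,1/2]$, then $y_jf(h)=z_jf(h)$, which gives (ii).
\end{proof}

\begin{pro}\label{pro:lift}
Suppose that $\alpha\otimes\id_{\Q}$ has equivariant property (SI), and that there is a unital equivariant homomorphism from $D$ to $M_\omega$. Then there is a unital equivariant homomorphism from $D$ to $F(A\otimes\Q\otimes\W)$.
\end{pro}
\begin{proof}
Let $L$, $e$ and $h$ be as above. Fix a finite set $\mathfrak F\subset\W$ and $\varepsilon>0$. Take $m$ and $U$ from Lemma \ref{lem:W}, and then $y_1,\dots,y_m$ from Lemma \ref{lem:relative}. Consider the C$^*$-algebras
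\begin{align*}
B&:=\{f\in C([0,1],M_{m+1})\mid f(1)=\mu(f)1\text{ for some }\mu(f)\in\mathbb{C}\},\\
I&:=\{f\in B\mid f(t)=\mu(f)d\text{ for }0\leq t\leq1/2\}.
\end{align*}
Matrix entries are indexed by $0,\dots,m$.

We first define a unital homomorphism $\Theta\colon B\to F^\Gamma$. In $F^{**}$, let $v_0$ be the support projection of $e$, and let $y_j=v_je^{1/2}$ be the polar decompositions. Lemma \ref{lem:relative} (i) gives $v_i^*v_j=\delta_{ij}v_0$ for $0\leq i,j\leq m$. Hence
$$
\Theta(f):=\mu(f)1+\sum_{i,j=0}^mv_i\,\big(f_{ij}-\mu(f)\delta_{ij}\big)(h)\,v_j^*
$$
is a unital homomorphism. Let $p\in C[0,1]$ vanish at $1$. Then $v_0p(h)=p(h)$, and for $j\geq1$ the element $v_jp(h)$ is a norm limit of elements $y_jq(h)$ with $q\in C[0,1]$. Factoring each $f_{ij}-\mu(f)\delta_{ij}$ into two functions vanishing at $1$, we see that $\Theta$ takes values in $F^\Gamma$.

Now let $f\in I$. For $(i,j)\neq(0,0)$, the function $f_{ij}-\mu(f)\delta_{ij}$ vanishes on $[0,1/2]$. The functions $p$ and $q$ above can then be chosen to vanish there too. The term with $(i,j)=(0,0)$ is a function of $h$. By Lemma \ref{lem:relative} (ii),
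\begin{equation}\label{eq:commute}
\Theta(f)\text{ commutes with }L(D).
\end{equation}
Furthermore, $\Theta(\diag(\chi,1,\dots,1))=\chi(h)$ and $\diag(\chi,1,\dots,1)f=f$. Thus $\chi(h)\Theta(f)=\Theta(f)$, and (\ref{eq:defect}) yields
\begin{equation}\label{eq:kill}
\big(L(xy)-L(x)L(y)\big)\Theta(f)=0,\qquad\big(\alpha_g(L(x))-L(\gamma_g(x))\big)\Theta(f)=0 .
\end{equation}

Choose a continuous path of unitaries $U_t\in M_{m+1}\otimes\W^\sim$ with $U_t=U$ for $t\leq2/3$ and $U_1=1$. It is a unitary $\mathbf U\in B\otimes\W^\sim$. For $w\in\mathfrak F$, define $\rho(w)\in I\otimes\W$ by
$$
\rho(w)(t):=\begin{cases}d\otimes w&(t\leq1/2),\\ U_t(1\otimes w)U_t^*&(t\geq2/3),\end{cases}
$$
with linear interpolation in between. Then $\|\mathbf U(1\otimes w)\mathbf U^*-\rho(w)\|<\varepsilon$. Put
$$
V:=(\Theta\otimes\id)(\mathbf U)\in F^\Gamma\otimes\W^\sim,\qquad\Phi(x):=V^*(L(x)\otimes1)V\quad(x\in D).
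$$
The element $V(1\otimes w)V^*$ is within $\varepsilon$ of $(\Theta\otimes\id)(\rho(w))\in\Theta(I)\otimes\W$. By (\ref{eq:commute}), (\ref{eq:kill}) and invariance of $V$, we obtain
\begin{align*}
\|[\Phi(x),1\otimes w]\|&\leq2\varepsilon,\\
\|(\Phi(xy)-\Phi(x)\Phi(y))(1\otimes w)\|&\leq2\varepsilon,\\
\|((\alpha_g\otimes\id)(\Phi(x))-\Phi(\gamma_g(x)))(1\otimes w)\|&\leq2\varepsilon
\end{align*}
for all contractions $x,y\in D$, $g\in\Gamma$ and $w\in\mathfrak F$.

Finally, $F\otimes\W^\sim$ maps equivariantly into $(A\otimes\Q\otimes\W^\sim)_\omega$, and its image commutes with $A\otimes\Q\otimes1$. Each $\Phi$ is unital and completely positive, and $\mathfrak F$ and $\varepsilon$ were arbitrary. A diagonal argument therefore gives the required homomorphism.
\end{proof}

We can now prove the absorption theorem.

\begin{thm}\label{thm:main}
Let $\alpha$ be an action of a countable group $\Gamma$ on a unital simple separable nuclear monotracial C$^*$-algebra $A$, and suppose that $\alpha\otimes\id_{\Q}$ has equivariant property (SI). For a finite strongly self-absorbing action $\gamma$ on $D$, the following are equivalent. \ \\
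(i) $\alpha\otimes\id_{\W}\simeq\alpha\otimes\gamma\otimes\id_{\W}$. \ \\
(ii) There is a unital equivariant homomorphism from $D$ to $M_\omega$. \ \\
(iii) $\kappa_\gamma\prec\kappa^\omega_\alpha$.
\end{thm}
\begin{proof}
Assume (i). Theorem \ref{thm:szabo} gives a unital equivariant homomorphism from $D$ to $F(A\otimes\W)$. The latter maps unitally and equivariantly to the central sequence algebra of $\pi_\tau(A\otimes\W)''\cong\pi_\tau(A)''\,\bar\otimes\,\R=M$. This proves (ii).

A homomorphism as in (ii) preserves the trace, since $D$ has only one. So (ii) implies (iii). Proposition \ref{pro:tracial} is the converse. Finally, (ii) implies (i) by Proposition \ref{pro:lift}, Theorem \ref{thm:szabo} and $\Q\otimes\W\cong\W$.
\end{proof}

\begin{cor}\label{cor:main}
Let $\alpha$ and $\beta$ be finite strongly self-absorbing actions of a countable group $\Gamma$. Suppose that $\alpha\otimes\id_{\Q}$ and $\beta\otimes\id_{\Q}$ have equivariant property (SI). The following are equivalent. \ \\
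(i) $\alpha\otimes\id_{\W}\simeq\beta\otimes\id_{\W}$. \ \\
(ii) $\tilde\alpha\otimes\id_{\R}\simeq\tilde\beta\otimes\id_{\R}$. \ \\
(iii) $\kappa_\alpha\sim\kappa_\beta$.
\end{cor}
\begin{proof}
A cocycle conjugacy in (i) preserves the unique trace, so it extends to one in (ii). A cocycle conjugacy in (ii) induces a conjugacy of the central sequence algebras. Hence $\kappa^\omega_\alpha\cong\kappa^\omega_\beta$, and Lemma \ref{lem:folner} (i) gives (iii).

Assume (iii). By Lemma \ref{lem:folner} (i), $\kappa_\beta\prec\kappa^\omega_\alpha$ and $\kappa_\alpha\prec\kappa^\omega_\beta$. Two applications of Theorem \ref{thm:main} give
$$
\alpha\otimes\id_{\W}\simeq\alpha\otimes\beta\otimes\id_{\W}\simeq\beta\otimes\id_{\W}.\qedhere
$$
\end{proof}

For amenable groups, the invariant reduces to a normal subgroup.

\begin{cor}
Let $\alpha$ be any action of a countable amenable group $\Gamma$ on a unital simple separable nuclear monotracial C$^*$-algebra, and let $\gamma$ be a finite strongly self-absorbing action. Then $\alpha\otimes\id_{\W}\simeq\alpha\otimes\gamma\otimes\id_{\W}$ if and only if $\gamma_g=\id$ for all $g\in N(\tilde\alpha)$.
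\end{cor}
\begin{proof}
Put $N=N(\tilde\alpha)$. Centrally trivial automorphisms of $M\cong\R$ are inner \cite{C2}, so the kernel of $\kappa^\omega_\alpha$ is $N$. For $g\notin N$, choose a normalized coefficient $\phi_g$ of $\kappa^\omega_\alpha$ with $\phi_g(g)\neq1$. Let $\phi$ be a convex combination, with positive weights, of $1$ and all the $\phi_g$. Then $|\phi|<1$ outside $N$, so $\phi^k$ tends pointwise to the indicator function of $N$.

Since $\kappa^\omega_\alpha$ weakly contains its tensor powers, it weakly contains the regular representation of $\Gamma/N$. By amenability it weakly contains every representation of $\Gamma/N$. Property (SI) holds by \cite{Sz2}, so Theorem \ref{thm:main} applies.
\end{proof}

\section{Model actions}

We now construct actions of non-amenable groups to which Corollary \ref{cor:main} applies. We then determine all the classes for $\mathrm{SL}_n(\mathbb{Z})$.

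By a \textit{system} in $\Gamma$ we mean a non-empty countable family $\N$ of finite index normal subgroups which is closed under finite intersections and under passing to larger normal subgroups. Let $\lambda_{\Gamma/\Lambda}$ be the representation of $\Gamma$ on $\ell^2(\Gamma/\Lambda)$, and put
$$
\lambda_{\N}:=\bigoplus_{\Lambda\in\N}\lambda_{\Gamma/\Lambda},\qquad
\mu^{\N}:=\bigotimes_{\Lambda\in\N}\bigotimes_{k=1}^\infty\Ad(\lambda_{\Gamma/\Lambda}).
$$

\begin{thm}\label{thm:model}
For every system $\N$, the action $\mu^{\N}$ is finite and strongly self-absorbing, $\kappa_{\mu^{\N}}\sim\lambda_{\N}$, and $\mu^{\N}\otimes\id_{\Q}$ has equivariant property (SI). Consequently,
$$
\mu^{\N}\otimes\id_{\W}\simeq\mu^{\N'}\otimes\id_{\W}\iff\lambda_{\N}\sim\lambda_{\N'}.
$$
\end{thm}
\begin{proof}
The flip unitary of $M_k\otimes M_k$ commutes with $v\otimes v$ for every $v\in M_k$. This gives (S1), and shifting the repeated factors gives (S2). The action on any finite set of tensor factors is trivial on some $\Lambda\in\N$, so $\kappa_{\mu^{\N}}\prec\lambda_{\N}$. The diagonal subalgebras of the factors give the reverse containment.

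It remains to prove property (SI). Write $\mu=\mu^{\N}\otimes\id_{\Q}$. Let $a,b$ be as in Definition \ref{def:SI}, put $\theta=\inf_k\tau(b^k)$, and fix $k$. Represent $a$ and $b$ by positive contractions $a_n,b_n$ in a product $B_n$ of finitely many tensor factors, where each given factor is absent from $B_n$ for $\omega$-almost all $n$. Choose $\Lambda_n\in\N$ acting trivially on $B_n$, and put $G_n=\Gamma/\Lambda_n$. By adjoining distant factors of $\Q$, we can make the matrix size $N_n$ of $B_n$ as large as we wish without changing $G_n$.

Let $\varepsilon_n=\tau(a_n)^{1/2}+1/n$, and let $q_n$ be the spectral projection of $a_n$ for $[\varepsilon_n,\infty)$. Then $\tau(q_n)\leq\varepsilon_n$, and $\varepsilon_n\to0$ along $\omega$.

Let $u$ be a Haar random unitary in $B_n$. By concentration on the sphere \cite[Chapter 5]{Ve}, there is a universal $c>0$ such that, for every unit vector $\xi$,
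$$
\mathbb P\big(|\langle b_n^{2k}u\xi,u\xi\rangle-\tau(b_n^{2k})|>t\big)\leq2e^{-cN_nt^2}.
$$
The unit sphere of the range of $q_n$ has a $1/4$-net with at most $9^{2\varepsilon_nN_n}$ points. Hence, for a universal constant $C$,
\begin{equation}\label{eq:random}
\|q_n(u^*b_n^{2k}u-\tau(b_n^{2k}))q_n\|\leq C\varepsilon_n^{1/2}
\end{equation}
with probability at least $1-2e^{-\varepsilon_nN_n}$. Each $\mu_g(u)$ is again Haar distributed. If $N_n$ is large enough, some $u$ therefore has the property that $\mu_g(u)$ satisfies (\ref{eq:random}) for every $g\in G_n$.

Take a distant tensor factor $B(\ell^2(G_n))$ outside $B_n$, with diagonal minimal projections $p_g$, and put
$$
U_n:=\sum_{g\in G_n}\mu_g(u)\otimes p_g .
$$
These unitaries are invariant and form a central sequence. Their class $U\in F^\Gamma$ satisfies $a^{1/2}U^*b^{2k}Ua^{1/2}=\tau(b^{2k})a$. Thus $s_k:=\tau(b^{2k})^{-1/2}b^kUa^{1/2}\in F^\Gamma$ satisfies
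$$
s_k^*s_k=a,\qquad\|(1-b)s_k\|\leq\theta^{-1/2}\|(1-b)b^k\|\to0\quad(k\to\infty).
$$
The $\varepsilon$-test gives property (SI). The last assertion is Corollary \ref{cor:main}.
\end{proof}

Lubotzky and Shalom \cite{LS} proved that, for finitely generated free groups and for closed orientable surface groups, the representations with finite image are dense in the unitary dual. Theorems \ref{thm:main} and \ref{thm:model} then have the following consequence.

\begin{cor}
Let $\Gamma$ be a finitely generated free group or a closed orientable surface group, and let $\N$ consist of all its finite index normal subgroups. Then $\mu^{\N}\otimes\gamma\otimes\id_{\W}\simeq\mu^{\N}\otimes\id_{\W}$ for every finite strongly self-absorbing action $\gamma$ of $\Gamma$.
\end{cor}

For example, $\gamma$ may be the product type action defined by a dense embedding of a free group in $\mathrm{SU}(2)$. For the following groups with property (T), the models exhaust the classification and are pairwise distinct.

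\begin{thm}\label{thm:T}
Suppose that $\Gamma$ has property (T) and that all its finite-dimensional unitary representations have finite image. Let $\gamma$ be a finite strongly self-absorbing action such that $\gamma\otimes\id_{\Q}$ has equivariant property (SI). Then there is a unique system $\N$ with $\gamma\otimes\id_{\W}\simeq\mu^{\N}\otimes\id_{\W}$.
\end{thm}
\begin{proof}
Put $\kappa=\kappa_\gamma$, and take the projections $P_n$ of Lemma \ref{lem:folner}. Apply property (T) to the conjugation representation on Hilbert-Schmidt operators. It gives self-adjoint $T_n$ commuting with $\kappa(\Gamma)$ such that $\|T_n-P_n\|_{\mathrm{HS}}=o(\|P_n\|_{\mathrm{HS}})$. The spectral projection of $T_n$ for $[1/2,\infty)$ is at least as close to $T_n$ as $P_n$ is. So we may assume that each $P_n$ commutes with $\kappa(\Gamma)$.

Let $w_n$ be the subrepresentation on $P_nH$. Compression gives a trace-preserving equivariant embedding of $D$ into $\prod_\omega(M_{k_n},\Ad\,w_n)$. Hence $\kappa\prec\bigoplus_nw_n\otimes\bar w_n$. Conversely, $\kappa$ is self-conjugate and weakly contains its tensor powers. It therefore weakly contains every finite tensor product of the representations $w_n\otimes\bar w_n$.

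Let $\N$ be the system generated by the kernels of the $w_n\otimes\bar w_n$. Every irreducible representation of a finite group occurs in a tensor power of any faithful representation. It follows that $\kappa\sim\lambda_{\N}$. Corollary \ref{cor:main} and Theorem \ref{thm:model} give $\gamma\otimes\id_{\W}\simeq\mu^{\N}\otimes\id_{\W}$.

For a group with property (T), a finite-dimensional irreducible representation which is weakly contained in a representation is contained in it \cite[Theorem 1.2.5]{BHV}. Hence a finite index normal subgroup $\Lambda$ belongs to $\N$ exactly when $\lambda_{\Gamma/\Lambda}\prec\lambda_{\N}$. This proves uniqueness.
\end{proof}

The group $\mathrm{SL}_n(\mathbb{Z})$, $n\geq3$, has property (T), and its finite-dimensional unitary representations factor through congruence quotients (see \cite{Bek}). Its systems are therefore in bijection with the closed normal subgroups of $\prod_p\mathrm{SL}_n(\mathbb{Z}_p)$. In particular, Theorem \ref{thm:T} gives continuum many classes.

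We conclude by showing that property (SI) is needed in Theorem \ref{thm:main}.

\begin{exa}\label{exa:sharp}
Let $\Gamma=\mathrm{SL}_3(\mathbb{Z})$ and $G=\mathrm{SL}_3(\mathbb{Z}/2)=\Gamma/\Lambda$. Put $\gamma=(\Ad\,\lambda_{\Gamma/\Lambda})^{\otimes\infty}$. Choose distinct odd primes $p_n$ and non-trivial irreducible representations $K_n$ of $\mathrm{SL}_3(\mathbb{Z}/p_n)$. Put
$$
H_n:=\ell^2(G)^{\oplus n\dim K_n}\oplus K_n,\qquad A:=\bigotimes_nB(H_n),
$$
and let $\alpha$ be the product type action. The summand $K_n$ has relative dimension tending to zero. So $(B(\ell^2(G)),\Ad\,\lambda_{\Gamma/\Lambda})$ embeds unitally in $M_\omega$, and $\kappa_\gamma\prec\kappa^\omega_\alpha$. We claim that $\alpha\otimes\id_{\W}$ does not absorb $\gamma$.

Let $\phi$ be the product of the normalized traces of the corners $B(K_n)$. It is an invariant state, and its GNS space is the infinite tensor product of the spaces $H_n\otimes\bar K_n$ along the canonical vectors. The group $\Lambda$ acts trivially on $\ell^2(G)$ and maps onto each finite product of the groups $\mathrm{SL}_3(\mathbb{Z}/p_n)$. Hence the only $\Lambda$-invariant vectors are the multiples of the cyclic vector. In the GNS space of $\phi\otimes\tau_{\W}$, with cyclic vector $\Omega$, every $\Lambda$-invariant vector is therefore $\Gamma$-invariant.

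Suppose that $\alpha\otimes\id_{\W}$ absorbed $\gamma$. By Theorem \ref{thm:szabo}, $F(A\otimes\W)$ would contain projections $(q_g)_{g\in G}$ with sum $1$, permuted by $\Gamma$ through $G$. Let $(x_{g,n})_n$ represent $q_g$. The vectors $x_{g,n}\Omega$ are asymptotically $\Lambda$-invariant along $\omega$. Since $\Lambda$ has property (T), they are asymptotically close to $\Lambda$-invariant vectors, and so they are asymptotically $\Gamma$-invariant. Thus $\|(x_{g,n}-x_{g',n})\Omega\|\to0$ for all $g,g'\in G$. But these vectors are asymptotically orthogonal for $g\neq g'$, and their sum tends to $\Omega$. This is a contradiction.
\end{exa}

\end{document}
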